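\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Universal bounds and non-existence for stochastic\\ heat equations with sign-changing drift}
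\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the equation
\[
\frac{\partial u(t,x)}{\partial t}=\Delta u(t,x)+|u(t,x)|^{p-1}u(t,x)+\sigma\dot F(t,x)
\]
on an arbitrary open subset of $\R^d$, where $\dot F$ is a Gaussian noise, white in time. No initial, boundary, sign or growth condition is imposed. When $\sigma=0$ there are stationary solutions of arbitrarily large amplitude. We prove that for every $\sigma>0$, each continuous adapted solution is bounded by a negative power of the parabolic distance to the boundary of its domain of existence, plus a random variable whose tail is bounded independently of the solution. This holds for all $p>1$ if $d\leq3$, and for $p<\frac{d+2}{d-2}$ or $p>3$ if $d\geq4$. Below the Sobolev exponent the rate is the scale invariant one, up to a logarithm. For space-time white noise and Riesz noise we deduce that the equation on the whole space has no solution on any time interval, and that on a bounded domain no adapted boundary data can prevent blow up.

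\medskip
\noindent{\it AMS 2020 subject classifications:} Primary 60H15; Secondary 35B44, 35B45, 35K58.
\end{abstract}

\section{Introduction and main results}

We begin with the semilinear heat equation
\begin{equation}\label{det}
\frac{\partial u(t,x)}{\partial t}=\Delta u(t,x)+|u(t,x)|^{p-1}u(t,x),\quad x\in D,\ 0<t<T,
\end{equation}
where $p>1$ and $D\subset\R^d$ is open. Its study goes back to Fujita \cite{Fujita}; see the monograph \cite{QS}. Let $p_S=\frac{d+2}{d-2}$ be the Sobolev exponent, with $p_S=\infty$ if $d\leq2$, and set
\begin{equation}\label{delta}
\delta(t,x):=\min\big\{1,\ \sqrt t,\ \sqrt{T-t},\ \mathrm{dist}(x,\partial D)\big\}.
\end{equation}
A central result of the theory says that for $p<p_S$, all \emph{nonnegative} solutions of \eqref{det} satisfy
\begin{equation}\label{PQS}
u(t,x)\leq C\,\delta(t,x)^{-2/(p-1)},
\end{equation}
whatever their initial and boundary values. Pol\'a\v cik, Quittner and Souplet \cite{PQS} reduced this \emph{universal bound} to a Liouville theorem, which Quittner \cite{Quittner} proved in the full range. Both restrictions are needed. If $w$ is a nonzero periodic solution of $w''+|w|^{p-1}w=0$, then $Aw(A^{(p-1)/2}x_1)$ solves \eqref{det} on $\R^d$ for all times and every $A>0$. For $p\geq p_S$ one can rescale a positive steady state in the same way.

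Now add a noise, and consider
\begin{equation}\label{main}
\frac{\partial u(t,x)}{\partial t}=\Delta u(t,x)+b(u(t,x))+\sigma\dot F(t,x),\quad x\in D,\ t>0,
\end{equation}
where $\sigma>0$ and $b(u)$ behaves like $|u|^{p-1}u$. The basic example is $b(u)=u^3$ on the line, with space-time white noise. Two questions arise.
\begin{itemize}
\item Does \eqref{main} have any solution on the whole space, global or local in time? On a bounded domain, can suitable boundary data keep a solution from blowing up?
\item Do the large solutions which violate \eqref{PQS} survive the addition of noise?
\end{itemize}

Much is known about blow up when the drift is nonnegative. Bonder and Groisman \cite{BG} showed that on an interval, with zero boundary data, solutions blow up almost surely if $b$ is convex and satisfies the Osgood condition $\int^\infty\d s/b(s)<\infty$. Dalang, Khoshnevisan and Zhang \cite{DKZ} obtained global solutions for drifts of order $|s|\log|s|$. Foondun and Nualart \cite{FN} asked whether Fujita's equation with noise has global solutions on the line. They proved that it has none if $b$ is nonnegative, nondecreasing on $(0,\infty)$ and satisfies the Osgood condition, and they extended this to Riesz noise on $\R^d$. For positive nondecreasing $b$, Foondun, Khoshnevisan and Nualart \cite{FKN} showed that the blow up on the line is instantaneous. See \cite{JO,SZ} for recent work on multiplicative noise.

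The arguments of \cite{FN,FKN} use the sign of $b$ to discard everything that happens outside a small interval. This is not possible for $b(u)=u^3$. The noise then creates peaks of both signs, and a positive peak may be destroyed by large negative values arriving from elsewhere. Such cancellation does occur without noise. L\"u and Wang \cite{LW} recently proved that for the one-dimensional cubic equation, suitable boundary data prevent the blow up of every bounded initial function, and even drive it to zero in arbitrarily short time; see also \cite{CT}. As for the second question, Moinat and Weber \cite{MW} proved bounds independent of the boundary data for the dissipative drift $-|u|^{p-1}u$, for which they also hold without noise. We know of no earlier result in which the noise creates such a bound.

We answer both questions in the negative, for all $p>1$ when $d\leq3$ and for $p\notin[p_S,3]$ when $d\geq4$. Arbitrarily weak noise restores a universal bound for solutions of either sign, and the non-existence results follow from that bound. Here are our hypotheses.

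\begin{assumption}\label{A}
The function $b:\R\to\R$ is continuously differentiable, and there are $p>1$ and $c_0,\eta>0$ such that $b'(s)=c_0p|s|^{p-1}+O(|s|^{p-1-\eta})$ as $|s|\to\infty$.
\end{assumption}

This covers $|s|^{p-1}s$ and all polynomials of odd degree $p\geq3$ with positive leading coefficient.

\begin{assumption}\label{B}
$\dot F$ is a centered Gaussian noise with covariance $\delta_0(t-s)\Gamma(x-y)$. Here $\Gamma$ is a nonzero, nonnegative and nonnegative definite tempered measure whose spectral measure $\mu$ satisfies $\int(1+|y|^2)^{-\vartheta}\mu(\d y)<\infty$ for some $\vartheta\in(0,1)$. The noise is adapted to a filtration $(\cF_t)$, and its restriction to $(t,\infty)\times\R^d$ is independent of $\cF_t$.
\end{assumption}

Examples are space-time white noise in $d=1$, the Riesz kernels $|x|^{-\beta}$ with $0<\beta<\min(2,d)$, and the kernel $\Gamma\equiv1$, for which the noise is a single Brownian motion. With $G$ the heat kernel on $\R^d$, put
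\[
Z_a(t,x):=\sigma\int_a^t\int_{\R^d}G(t-s,x-y)\,F(\d y\,\d s),\quad t\geq a\geq0.
\]
By \cite{Dalang,SS}, this field has a continuous version for each $a$.

\begin{definition}\label{solution}
Let $D\subset\R^d$ be open and nonempty, and let $T\in[0,\infty]$ be a stopping time. A solution of \eqref{main} on $D$ with lifetime $T$ is a random field $u$ such that $u(t,x)\1_{\{t<T\}}$ is $\cF_t$-measurable and, almost surely, $u$ is continuous on $(0,T)\times D$ and satisfies there
\[
(\partial_t-\Delta)(u-Z_0)=b(u)
\]
in the sense of distributions.
\end{definition}

The definition includes continuous mild solutions on $\R^d$, and solutions on a domain with arbitrary adapted boundary data. The filtration may be larger than that of the noise, and $T$ need not be maximal.

We write $B_\rho(x)$ for the open ball and $Q_\rho(t,x):=[t-\rho^2,t+\rho^2]\times\overline{B_\rho(x)}$. The function $\delta$ is given by \eqref{delta} with the random lifetime $T$. Our first result is the stochastic counterpart of \eqref{PQS}.

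\begin{theorem}\label{sub}
Let Assumptions \ref{A} and \ref{B} hold with $p<p_S$. There are positive constants $c,C,\nu$, depending only on $d,b,\sigma,\Gamma$, with the following property. For every solution $u$ on any open set $D$ and every $z_*\in\R^{1+d}$, there is a random variable $N$ such that $\P(N>A)\leq Ce^{-c(\log A)^2}$ for $A\geq1$ and, almost surely,
\[
|u(z)|\leq N+C\,\delta(z)^{-2/(p-1)}\Big(\log\frac2{\delta(z)}\Big)^{\nu}\quad\text{for all }z\in Q_1(z_*)\cap\big((0,T)\times D\big).
\]
\end{theorem}

The exponent $2/(p-1)$ is optimal, as spatially constant solutions show when $\Gamma\equiv1$. The second result reaches supercritical exponents, where the deterministic bound fails even for positive solutions.

\begin{theorem}\label{super}
Let Assumptions \ref{A} and \ref{B} hold with $p>3$, in any dimension. There are positive constants $C,\gamma$, depending only on $d,b,\sigma,\Gamma$, with the following property. For every solution $u$ on any open set $D$ and every $z_*\in\R^{1+d}$, there is a random variable $N$ such that $\P(N>A)\leq CA^{-\gamma}$ for $A\geq1$ and, almost surely,
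\[
|u(z)|\leq N+C\,\delta(z)^{-1/\gamma}\quad\text{for all }z\in Q_1(z_*)\cap\big((0,T)\times D\big).
\]
\end{theorem}

We turn to the first question. Here we need the noise to be able to act locally in space, and we assume that for some $c,n_0>0$,
\begin{equation}\label{rich}
\mu(\d y)=m(y)\,\d y\quad\text{with}\quad m(y)\geq c(1+|y|)^{-n_0}.
\end{equation}
White noise and the Riesz noises satisfy this condition.

\begin{theorem}\label{domain}
Let Assumptions \ref{A} and \ref{B} and condition \eqref{rich} hold, with $p<p_S$ or $p>3$. For every nonempty open set $D$ there are $c,C>0$ such that the lifetime of every solution on $D$ satisfies
\[
\P(T>t)\leq Ce^{-ct},\quad t\geq0.
\]
Moreover, for each $t>0$ the probability $\P(T\leq t)$ has a positive lower bound that does not depend on the solution.
\end{theorem}

Thus blow up cannot be prevented by any non-anticipating control, of any size, that acts on the boundary or outside some ball. In particular, the control of blow up in \cite{LW} has no counterpart once noise is present.

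\begin{theorem}\label{line}
Under the hypotheses of Theorem \ref{domain}, every solution on $\R^d$ has lifetime $T=0$ almost surely. The same holds on any open set containing infinitely many disjoint balls of equal radius.
\end{theorem}

So there is no local solution, whatever the initial function and however fast the solution is allowed to grow at infinity. For polynomials on the line this completes the picture.

\begin{corollary}\label{poly}
Let $d=1$, let $\dot F$ be space-time white noise and let $b$ be a polynomial. Then \eqref{main} has a solution on $\R$ with $\P(T>0)>0$ if and only if $b$ is affine or has odd degree and negative leading coefficient.
\end{corollary}

The proofs replace the Liouville theorem by an instability argument. By the doubling method of \cite{PQS}, it is enough to show that $|u|$ is unlikely to reach a high level $A$ while staying below $2A$ on a surrounding cylinder. In such a cylinder, information effectively travels at speed at most of order $A^{(p-1)/2}$. For a short time, therefore, the outside cannot react to fresh noise, and $u$ is close to a monotone function of one Gaussian variable. We show that $u$ is so sensitive to this variable that it stays between $A$ and $2A$ only for a very small set of its values.

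\begin{remark}
Several ingredients have earlier sources. That noise keeps a process away from unstable equilibria is classical in finite dimensions \cite{Pemantle}. Lemma \ref{unstable} passes from a positive solution to a quadratic form inequality as in Cabr\'e and Martel \cite{CM}, and tests that inequality with the solution itself, as in Farina's work on stable solutions of elliptic equations \cite{Farina}. The subsolution in Lemma \ref{sensitive} is a variant of a device of Friedman and McLeod \cite{FM}. Inequality \eqref{hazard} is of the kind used for the anti-concentration of Gaussian maxima \cite{CCK}.
\end{remark}

Section 2 contains the localization and doubling arguments. Theorem \ref{sub} is proved in Section 3 and Theorem \ref{super} in Section 4. Section 5 deduces the non-existence results, and Section 6 lists the cases that we do not treat.

\section{Preliminary estimates}

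Unless stated otherwise, constants and the meaning of ``$A$ large'' depend only on $d,b,\sigma,\Gamma$. We write $\cH:=\partial_t-\Delta$. The cylinders $Q_\rho(z)$ are the closed balls of the parabolic metric $\max(|t-t'|^{1/2},|x-x'|)$.

If $w$ and $\cH w$ are locally bounded, then $w$ belongs locally to the parabolic Sobolev space $W^{2,1}_q$ for every $q<\infty$. The maximum principle applies to such functions, and the Lipschitz constant of $w$ on $Q_{\rho/2}$, in the parabolic metric, is at most $C\sup_{Q_\rho}(\rho^{-1}|w|+\rho|\cH w|)$; see \cite[Chapter VII]{Lieberman}. All the functions that we differentiate are locally in these Sobolev spaces.

After multiplying $u$ by a constant and decreasing $\eta$, we may assume that $c_0=1$ and $\eta\leq\min(1,p-1)$. Then $b'$ is bounded below, and for $A\geq1$, $|y|\leq3A$, $|y'|\leq2\sqrt A$,
\begin{equation}\label{approx}
\big|b(y+y')-|y|^{p-1}y\big|\leq CA^{p-\eta/2},\qquad \big|b'(y+y')-p|y|^{p-1}\big|\leq CA^{p-1-\eta/2}.
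\end{equation}
The field $Z_a$ is independent of $\cF_a$. Since $Z_0-Z_a$ solves the heat equation for $t>a$, every solution satisfies $\cH(u-Z_a)=b(u)$ on $(a,T)\times D$. By stationarity and Fernique's theorem,
\begin{equation}\label{tail}
\P\Big(\sup_{[a,a+1]\times B_1(x_0)}|Z_a|>M\Big)\leq Ce^{-cM^2}.
\end{equation}

\subsection{Short time windows}

Let $A$ be large and put $L:=\log A$. Choose a smooth odd function $\Theta$ with $0\leq\Theta'\leq1$, equal to the identity on $[0,3A]$ and constant on $[4A,\infty)$. Then $b_A:=b\circ\Theta$ agrees with $b$ on $[-3A,3A]$, and
\[
|b_A|\leq CA^p,\qquad b_A'\geq-C,\qquad |b_A'|\leq\lambda^2,\quad\text{where }\lambda:=C_0A^{(p-1)/2},
\]
for a constant $C_0\geq1$. Let $a>0$ and $\tau,\rho\in(0,1]$ satisfy $\overline{B_\rho(x_0)}\subset D$ and
\begin{equation}\label{window}
\frac{\lambda\rho}{4\sqrt d}-2\lambda^2\tau\geq L^2.
\end{equation}
We set $\cW_\theta:=[a,a+\tau]\times B_{\theta\rho}(x_0)$ and call $\cW_1$ a \emph{window}. The next lemma says that the lateral boundary of a window has little influence on its interior. Note that $e^{-L^2}$ is eventually smaller than any negative power of $A$.

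\begin{lemma}\label{local}
Let $\theta\in\{\frac34,1\}$ and $K\geq0$. Suppose that $w$ is continuous on $\cW_\theta$, that $w\geq-K$ and $w(a,\cdot)\geq0$, and that $\cH w\geq Vw$ with $|V|\leq\lambda^2$. Then $w\geq-2dKe^{-L^2}$ on $\cW_{\theta-1/4}$.
\end{lemma}

\begin{proof}
Fix $x\in B_{(\theta-1/4)\rho}(x_0)$ and set
\[
\Phi(t,y):=2K\exp\Big(2\lambda^2(t-a)-\frac{\lambda\rho}{4\sqrt d}\Big)\sum_{i=1}^d\cosh\big(\lambda(y_i-x_i)\big).
\]
Then $\cH\Phi=\lambda^2\Phi\geq V\Phi$, and $\Phi\geq K$ when $|y-x|=\rho/4$. The maximum principle gives $w+\Phi\geq0$ on $[a,a+\tau]\times B_{\rho/4}(x)$. Take $y=x$ and use \eqref{window}.
\end{proof}

\subsection{A monotone family of auxiliary solutions}

Fix a nonnegative $\varphi\in C_c^\infty(\R^d)$ which is positive on $B_2(0)$, and let $h:=\Gamma*\varphi$. This function is continuous, nonnegative and bounded. A nonzero nonnegative definite measure charges every neighborhood of the origin, so $h\geq c>0$ on $B_1(0)$. We normalize $\varphi$ so that $\int\varphi h=1$. Given a window, define the standard normal variable
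\[
\xi:=\tau^{-1/2}\int_a^{a+\tau}\int_{\R^d}\varphi(y-x_0)\,F(\d y\,\d s).
\]
For $t\in[a,a+\tau]$ we decompose $Z_a=Z^\perp+\xi Y$, where
\[
Y(t,x):=\E[\xi Z_a(t,x)]=\sigma\tau^{-1/2}\int_a^t\big(G(t-t',\cdot)*h\big)(x-x_0)\,\d t'.
\]
Then $0\leq Y\leq C$ everywhere, and $Y\geq c\tau^{-1/2}(t-a)$ on $\cW_1$. The pair $(Z^\perp,\xi)$ is Gaussian with uncorrelated components and is independent of $\cF_a$. Hence
\[
\xi\text{ is independent of }\cG:=\cF_a\vee\sigma(Z^\perp).
\]

Write $B=B_\rho(x_0)$. Let $f:=u(a,\cdot)\1_B$ on the event that $a<T$ and $|u(a,\cdot)|\leq2A$ on $B$, and let $f:=0$ otherwise. Since $u$ is adapted, $f$ is $\cF_a$-measurable. For $s\in\R$, let $v^s$ be the bounded mild solution on $[a,a+\tau]\times\R^d$ of
\[
\cH v^s=\1_B\,b_A(U^s),\qquad v^s(a,\cdot)=f,\qquad\text{where }U^s:=v^s+Z^\perp+sY.
\]
It exists and is unique because $b_A$ is bounded and Lipschitz. It is continuous on $\cW_1$ and satisfies $|v^s|\leq CA^p$. The whole family $(U^s)_{s\in\R}$ is $\cG$-measurable.

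\begin{lemma}\label{family}
\begin{itemize}
\item[\textnormal{(a)}] The derivative $\psi^s:=\partial_sU^s$ exists and is continuous in $s$. It vanishes at $t=a$ and solves
\[
\cH\psi^s=\1_B\,b_A'(U^s)\psi^s+\sigma\tau^{-1/2}h(\cdot-x_0).
\]
Moreover $\psi^s\geq c\tau^{-1/2}(t-a)$ on $\cW_1$. In particular $U^s$ is nondecreasing in $s$.
\item[\textnormal{(b)}] If $a+\tau<T$, and $|u|\leq2A$ and $|Z_a|\leq\sqrt A$ on $\cW_1$, then $|u-U^\xi|\leq1$ on $\cW_{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $b_A'$ is bounded and uniformly continuous, we may differentiate the integral equation for $v^s$ in $s$. The resulting linear equation has a nonnegative source and a potential bounded below by $-C$. Comparison gives $\psi^s\geq e^{-C}Y$, which proves (a).

In (b), the function $w:=u-U^\xi=(u-Z_a)-v^\xi$ vanishes at $t=a$ and is bounded by $CA^p$ on $\cW_1$. It satisfies $\cH w=b_A(u)-b_A(U^\xi)=Vw$ with $|V|\leq\lambda^2$. Apply Lemma \ref{local} to $w$ and to $-w$.
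\end{proof}

\subsection{The doubling argument}

For a deterministic cylinder $Q_\rho(z_0)\subset(0,\infty)\times D$ with $z_0=(t_0,x_0)$, consider the event
\[
\cE(A,\rho,z_0):=\Big\{t_0+\rho^2<T,\quad \max_{Q_\rho(z_0)}|u|\leq2A,\quad \max_{Q_{\rho/4}(z_0)}|u|\geq A\Big\}.
\]

\begin{proposition}\label{doubling}
Let $\rho(A)$ be positive and decreasing for large $A$, with $\sum_{j\geq n}\rho(2^j)\leq C\rho(2^{n+1})$ for large $n$. Suppose that for large $A$ and all admissible $z_0$,
\[
\P\big(\cE(A,\rho(A),z_0)\big)\leq\rho(A)^{d+2}\pi(A),\qquad\text{where }\sum_j\pi(2^j)<\infty.
\]
Then for each $z_*$ there is a random variable $N$, with $\P(N>2^n)\leq C\sum_{j\geq n}\pi(2^j)$ for large $n$, such that almost surely
\[
\delta(z)\leq C\rho(|u(z)|)\quad\text{whenever }z\in Q_1(z_*)\cap\big((0,T)\times D\big)\text{ and }|u(z)|\geq N.
\]
\end{proposition}

\begin{proof}
Write $\rho_j=\rho(2^j)$. Cover $Q_2(z_*)$ by at most $C\rho_j^{-d-2}$ cylinders $Q_{\rho_j/4}(z')$. The events of level $j$ are the events $\cE(2^j,\rho_j,z')$ for those centers with $Q_{\rho_j}(z')\subset(0,\infty)\times D$. Let $N=2^J$, where $J$ is the least integer, above a large constant, such that no event of level $j\geq J$ occurs. A union bound gives the tail estimate.

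Suppose that $2^n\leq|u(z)|<2^{n+1}$ with $n\geq J$. It suffices to show that $\delta(z)\leq R:=2\sum_{j\geq n}\rho_j$. If not, $Q_R(z)$ is a compact subset of $(0,T)\times D$ contained in $Q_2(z_*)$. Starting from $z_n=z$, we construct points $z_j$ with $|u(z_j)|\geq2^j$ and $z_{j+1}\in Q_{2\rho_j}(z_j)$.

Given $z_j$, pick a center $z'$ of level $j$ with $z_j\in Q_{\rho_j/4}(z')$. Then $Q_{\rho_j}(z')\subset Q_{2\rho_j}(z_j)\subset Q_R(z)$. As $\cE(2^j,\rho_j,z')$ does not occur, some point $z_{j+1}$ of $Q_{\rho_j}(z')$ has $|u(z_{j+1})|>2^{j+1}$. So $u$ is unbounded on $Q_R(z)$, which contradicts its continuity.
\end{proof}

To estimate the probability of $\cE(A,\rho,z_0)$, we will choose $\tau\leq\rho^2/2$ satisfying \eqref{window} and use the windows
\begin{equation}\label{grid}
[a_i,a_i+\tau]\times B_\rho(x_0),\qquad a_i:=t_0-\rho^2+\frac{i\tau}3,\quad i\geq0,\quad a_i+\tau\leq t_0+\rho^2.
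\end{equation}
There are at most $6\rho^2/\tau$ of them. The time coordinate of each point of $Q_{\rho/4}(z_0)$ lies in the middle third of one of the intervals $[a_i,a_i+\tau]$.

\section{Proof of Theorem \ref{sub}}

In this section $p<p_S$. Put $k:=\frac{p+1}{p-1}$, so that $2k>d$, and $\kappa:=\frac{2k+1}{2k-d}$. The following deterministic lemma takes the place of a Liouville theorem. It says that a bounded solution which is not small amplifies positive perturbations by a large factor.

\begin{lemma}\label{unstable}
There is $C_1=C_1(d,p)$ such that, if $\Lambda\geq1$ and $R=C_1\Lambda^\kappa$, no pair of functions $v,\psi$ on $Q_R(0)$ satisfies
\begin{gather*}
|v|\leq3,\qquad |v(0,0)|\geq\tfrac12,\qquad \big|\cH v-|v|^{p-1}v\big|\leq R^{-2k},\\
e^{-\Lambda}\leq\psi\leq1,\qquad \cH\psi\geq\big(p|v|^{p-1}-R^{-2k}\big)\psi.
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $v,\psi$ exist, and put $g:=\cH v-|v|^{p-1}v$. The constants $c,C$ below do not depend on $C_1$. The function $\phi=\log\psi$ satisfies $|\phi|\leq\Lambda$ and
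\[
\partial_t\phi-\Delta\phi-|\nabla\phi|^2\geq p|v|^{p-1}-R^{-2k}.
\]
Multiply by $w^2$, where $w\in H^1$ is bounded and compactly supported inside $Q_R(0)$, and integrate by parts. Since $2w\nabla w\cdot\nabla\phi-w^2|\nabla\phi|^2\leq|\nabla w|^2$, we obtain
\begin{equation}\label{form}
\iint\big(p|v|^{p-1}-R^{-2k}\big)w^2\leq\iint|\nabla w|^2+2\Lambda\iint|w\,\partial_tw|.
\end{equation}

Let $Q=[-2S,2S]\times\overline{B_{2\ell}(0)}$ lie inside $Q_R(0)$. Take a smooth $\zeta$ supported in $Q$ and equal to one on $[-S,S]\times B_\ell(0)$, with $0\leq\zeta\leq1$, $|\nabla\zeta|\leq2/\ell$ and $|\partial_t\zeta|\leq2/S$. Set
\[
I:=\iint|v|^{p+1}\zeta^{2k},\qquad M:=\iint v^2\zeta^{2k-2},\qquad K:=\iint(\partial_tv)^2\zeta^{2k+2}.
\]
H\"older's inequality gives $M\leq I^{1-1/k}|Q|^{1/k}$. Hence
\begin{equation}\label{young}
yM\leq\tfrac12I+Cy^k|Q|\quad\text{for every }y>0.
\end{equation}
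For $w=v\zeta^k$, we integrate by parts and use $-\Delta v=|v|^{p-1}v+g-\partial_tv$ to get
\begin{equation}\label{grad}
\iint|\nabla w|^2=\iint v^2|\nabla\zeta^k|^2-\iint\zeta^{2k}v\Delta v\leq I+C(\ell^{-2}+S^{-1})M+CR^{-2k}|Q|.
\end{equation}
Insert this in \eqref{form}. Since $p>1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{basic}
I\leq C\Big((\ell^{-2}+\Lambda S^{-1})M+\Lambda\sqrt{MK}+R^{-2k}|Q|\Big).
\end{equation}
We use this inequality at two different scales.

\emph{Step 1: $v$ is almost stationary.} Take $\ell=R/3$ and $S=\ell^2$, and put $X:=I+R^{d+2-2k}$. By \eqref{young} and \eqref{grad}, we have $R^{-2}M\leq CX$ and $\iint|\nabla v|^2\zeta^{2k}\leq CX$. Multiplying the equation for $v$ by $\zeta^{2k+2}\partial_tv$ gives
\[
K=\iint\Big(\frac{|\nabla v|^2}2-\frac{|v|^{p+1}}{p+1}\Big)\partial_t(\zeta^{2k+2})-\iint\partial_tv\,\nabla v\cdot\nabla(\zeta^{2k+2})+\iint g\,\zeta^{2k+2}\partial_tv.
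\]
By Young's inequality, $K\leq CR^{-2}X+CR^{d+2-4k}\leq CR^{-2}X$. Now \eqref{basic} gives
\[
X\leq C\big(\Lambda R^{-2}M+\Lambda R^{-1}\sqrt{MX}+R^{d+2-2k}\big),
\]
and so $X\leq C\Lambda^2R^{-2}M+CR^{d+2-2k}$. By \eqref{young}, $X\leq C\Lambda^{2k}R^{d+2-2k}$. Recalling the definition of $\kappa$, we conclude that
\begin{equation}\label{slow}
\iint_{Q_{R/3}(0)}(\partial_tv)^2\leq C\Lambda^{2k}R^{d-2k}=\frac\omega\Lambda,\qquad\text{where }\omega:=C\,C_1^{d-2k}.
\end{equation}

\emph{Step 2: an almost stationary $v$ is small.} Now take $1\leq\ell\leq C_1/6$ and $S=\Lambda\ell^2$, so that $Q\subset Q_{R/3}(0)$. Then $K\leq\omega/\Lambda$, and therefore $\Lambda\sqrt{MK}\leq\ell^{-2}M+S\omega$. From \eqref{basic} and \eqref{young},
\begin{equation}\label{upper}
I\leq CS\,(\ell^{d-2k}+\omega).
\end{equation}
On the other hand, $v$ and $\cH v$ are bounded and $|v(0,0)|\geq\frac12$. The interior Lipschitz estimate gives $\|v(0,\cdot)\|_{L^2(B_1(0))}\geq c$. By \eqref{slow},
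\[
\|v(t,\cdot)-v(0,\cdot)\|^2_{L^2(B_1(0))}\leq S\omega/\Lambda=\ell^2\omega\quad\text{for }|t|\leq S.
\]
Thus $I\geq cS$ as soon as $\ell^2\omega$ is small enough. Since $d<2k$, this contradicts \eqref{upper} if we first choose $\ell$ large and then $C_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
For large $A$, set
\[
r:=A^{-(p-1)/2},\quad \Lambda:=L^2,\quad R:=C_1\Lambda^\kappa,\quad \tau:=12R^2r^2,\quad \rho:=L^{4\kappa+1}r,\quad \varepsilon:=e^{-L^2/2}.
\]
Then $\lambda\rho=C_0L^{4\kappa+1}$ and $\lambda^2\tau\leq CL^{4\kappa}$, so \eqref{window} holds. Also $\tau\leq\rho^2/2$. Fix one of the windows \eqref{grid}, with starting time $a$, and put
\[
W:=U^{\xi+\varepsilon}-U^\xi,\qquad \cW':=[a+\tau/4,\,a+3\tau/4]\times B_{\rho/2}(x_0).
\]

We first show that $W$ is unlikely to be large. The function $J(s):=\iint_{\cW_1}(U^s-U^0)$ is $\cG$-measurable and nondecreasing, and $|J(s)|\leq CA^p$ for $|s|\leq A+1$. Since $\xi$ is independent of $\cG$ and has density at most one,
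\[
\E\Big[\1_{\{|\xi|\leq A\}}\iint_{\cW_1}W\Big]\leq\E\int_{-A}^A\big(J(s+\varepsilon)-J(s)\big)\,\d s\leq CA^p\varepsilon.
\]
On $\cW_1$ we have $W\geq0$ and $W+|\cH W|\leq A^C$. Every point of $\cW'$ is the center of a cylinder of radius $r$ contained in $\cW_1$. By the interior Lipschitz estimate, if $W>1$ at such a point, then $\iint_{\cW_1}W\geq A^{-C}$. Markov's inequality now gives
\begin{equation}\label{small}
\P\Big(\sup_{\cW'}W>1\Big)\leq A^C\varepsilon+\P(|\xi|>A).
\end{equation}

Next, suppose that $\cE(A,\rho,z_0)$ occurs. Choose $z_1=(t_1,x_1)\in Q_{\rho/4}(z_0)$ with $|u(z_1)|\geq A$, and a window whose middle third contains $t_1$. Then $Q_{Rr}(z_1)\subset\cW'$. We claim that for this window,
\begin{equation}\label{alternative}
\sup_{\cW_1}|Z_a|>\sqrt A\qquad\text{or}\qquad\sup_{\cW'}W>1.
\end{equation}
Assume the contrary, and define on $Q_R(0)$
\[
v(t,x):=A^{-1}(u-Z_a)(t_1+r^2t,\,x_1+rx),\qquad \psi(t,x):=W(t_1+r^2t,\,x_1+rx).
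\]
Then $|v|\leq3$ and $|v(0,0)|\geq\frac12$. By \eqref{approx}, $|\cH v-|v|^{p-1}v|\leq CA^{-\eta/2}$. Lemma \ref{family}(a) gives $1\geq\psi\geq c\varepsilon\sqrt\tau\geq e^{-\Lambda}$. Moreover,
\[
\cH W\geq VW,\qquad V:=\int_0^1b_A'(U^\xi+\theta W)\,\d\theta.
\]
By Lemma \ref{family}(b), $|U^\xi+\theta W-u|\leq2$ on $\cW'$. So $b_A'$ may be replaced by $b'$ there, and \eqref{approx} gives $\cH\psi\geq(p|v|^{p-1}-CA^{-\eta/2})\psi$. As $CA^{-\eta/2}\leq R^{-2k}$ for large $A$, this contradicts Lemma \ref{unstable} and proves \eqref{alternative}.

We sum \eqref{tail} and \eqref{small} over the windows and obtain, for large $A$,
\[
\P\big(\cE(A,\rho,z_0)\big)\leq A^Ce^{-L^2/2}\leq\rho^{d+2}e^{-L^2/4}.
\]
Proposition \ref{doubling} provides $N$ with the required tail, such that $|u(z)|\geq N$ implies
\[
\delta(z)\leq C|u(z)|^{-(p-1)/2}(\log|u(z)|)^{4\kappa+1}.
\]
This inequality first gives $\log|u(z)|\leq C\log(2/\delta(z))$, and then the theorem, with $\nu=2(4\kappa+1)/(p-1)$.
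\end{proof}

\section{Extension to supercritical exponents}

Lemma \ref{unstable} fails for large $p$ in high dimensions, where \eqref{det} has linearly stable steady states; see \cite{Farina}. We use instead a polynomial amplification, which holds in every dimension. It is too weak for a union bound over the windows. We will therefore compare the probability of a peak in a window with the probability that the bound $|u|\leq2A$ first fails in that window. The latter probabilities have a bounded sum.

Let $p>3$. Fix $q$ with $\frac{p+3}2<q<p$ and put $\alpha:=\frac q{p-1}$. Choose $\gamma\in(0,1)$ so small that
\begin{equation}\label{gamma}
\frac{p+3-2q}4+\gamma\Big(\alpha+\frac12\Big)<-(d+4)\gamma.
\end{equation}
In this section,
\[
\rho:=A^{-\gamma},\qquad \tau:=\frac\rho{16\sqrt d\,\lambda}.
\]
For large $A$, condition \eqref{window} holds, $\tau\leq\rho^2/2$, and $\tau A^{(p-1)/2}\leq1$.

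\begin{lemma}\label{sensitive}
Suppose that $|U^s|\leq3A$ and $|Z^\perp+sY|\leq\sqrt A$ on $\cW_{3/4}$. If $z=(t,x)\in\cW_{1/2}$, $t\geq a+\tau/3$ and $|U^s(z)|\geq A/2$, then
\[
\psi^s(z)\geq c\,\tau^{\alpha+1/2}A^q.
\]
\end{lemma}

\begin{proof}
We drop the superscript $s$ and shift time so that $a=0$. On $\cW_{3/4}$ we have $\cH v=b(U)$ and $|U-v|\leq\sqrt A$. Let $\chi:=t^{\alpha+1}|v|^q$ and $y:=t|v|^{p-1}$. Since $|\cdot|^q$ is convex and of class $C^2$,
\begin{equation}\label{chi}
\cH\chi-b'(U)\chi\leq(\alpha+1)y^\alpha+t^{\alpha+1}\big(q|v|^{q-2}v\,b(U)-|v|^qb'(U)\big).
\end{equation}
Because $q<p$, Assumption \ref{A} provides a constant $C'$ such that $b'(U)-qb(U)/v\geq c|v|^{p-1}$ wherever $|v|\geq C'\sqrt A$. At these points the right side of \eqref{chi} is at most $(\alpha+1)y^\alpha-cy^{\alpha+1}\leq C$. At the remaining points $|v|+|U|\leq C\sqrt A$, and the right side is at most
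\[
C\big(\tau A^{(p-1)/2}\big)^\alpha+C\big(\tau A^{(p-1)/2}\big)^{\alpha+1}\leq C.
\]
Recall that $h\geq c$ on $B_1(0)$. By Lemma \ref{family}(a), for a large constant $C''$ the function $w:=C''\sqrt\tau\,\psi-\chi$ satisfies $\cH w\geq b'(U)w$ on $\cW_{3/4}$. It vanishes at $t=0$ and is bounded below by $-(4A)^q$. Lemma \ref{local} gives
\[
C''\sqrt\tau\,\psi(z)\geq(\tau/3)^{\alpha+1}(A/4)^q-2d(4A)^qe^{-L^2}.
\]
The last term is negligible for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Let $\varepsilon:=C_2A^{1-q}\tau^{-\alpha-1/2}$, where $C_2=4/c$ and $c$ is the constant of Lemma \ref{sensitive}. Then $\varepsilon$ is a constant times the power of $A$ whose exponent is the left side of \eqref{gamma}. Hence $\varepsilon\leq A^{-(d+4)\gamma}\leq1/L$ for large $A$. For $t\geq t_0-\rho^2$, define the decreasing family of events
\[
S_t:=\big\{t<T\text{ and }|u|\leq2A\text{ on }[t_0-\rho^2,t]\times\overline{B_\rho(x_0)}\big\}\in\cF_t.
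\]
Fix one of the windows \eqref{grid}, with starting time $a$. Let $E_a$ be the event that $S_{a+\tau}$ occurs and that $|u(z)|\geq A$ at some $z=(t,x)\in\cW_{1/2}$ with $t\geq a+\tau/3$. Then $\cE(A,\rho,z_0)\subset\bigcup_iE_{a_i}$. Put
\[
\Omega_0:=\big\{|Z^\perp|\leq\tfrac12\sqrt A\text{ on }\cW_1\big\},\qquad I:=\big\{s\in\R:\ |U^s|\leq3A\text{ on }\cW_{3/4}\big\}.
\]
Both are determined by $\cG$. By Lemma \ref{family}(a), $I$ is a compact interval, possibly empty. By \eqref{tail}, the complement of $\Omega_0\cap\{|\xi|\leq L\}$ has probability at most $Ce^{-L^2/2}$. On $\Omega_0$ we have $|Z^\perp+sY|\leq\sqrt A$ on $\cW_1$ for all $|s|\leq L+1$.

Two implications hold on $\Omega_0\cap\{|\xi|\leq L\}$.
\begin{itemize}
\item[(i)] If $S_{a+\tau}$ occurs, then $\xi\in I$.
\item[(ii)] If $E_a$ occurs, then $\xi\in I$ and $\xi$ is within distance $\varepsilon$ of an endpoint of $I$.
\end{itemize}
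The first follows from Lemma \ref{family}(b). For the second, suppose that $u(z)\geq A$ and $[\xi,\xi+\varepsilon]\subset I$. For $s$ in this interval, $U^s(z)\geq U^\xi(z)\geq A-1$, so Lemma \ref{sensitive} applies. It gives
\[
U^{\xi+\varepsilon}(z)\geq c\,\varepsilon\tau^{\alpha+1/2}A^q=4A,
\]
which contradicts $\xi+\varepsilon\in I$. If $u(z)\leq-A$, argue in the same way with $[\xi-\varepsilon,\xi]$.

For every deterministic compact interval $I_0$, we have
\begin{equation}\label{hazard}
\P\big(\xi\in I_0,\ |\xi|\leq L,\ \mathrm{dist}(\xi,\partial I_0)\leq\varepsilon\big)\leq C\varepsilon L\,\P(\xi\notin I_0).
\end{equation}
Indeed, the upper endpoint $s_+$ contributes only if $|s_+|\leq L+1$. The normal density then varies by a bounded factor on $[s_+-\varepsilon,s_++1/L]$. So the probability of $[s_+-\varepsilon,s_+]$ is at most $C\varepsilon L$ times that of $(s_+,s_++1/L]$. The lower endpoint is symmetric.

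Apply \eqref{hazard} conditionally on $\cG$, on the event $S_a\cap\Omega_0\in\cG$. Using first (ii) and then (i), we find
\begin{align*}
\P(E_a)&\leq C\varepsilon L\,\P\big(S_a\cap\Omega_0\cap\{\xi\notin I\}\big)+Ce^{-L^2/2}\\
&\leq C\varepsilon L\,\P(S_a\setminus S_{a+\tau})+Ce^{-L^2/2}.
\end{align*}
Since $a_i+\tau=a_{i+3}$ and the events $S_t$ decrease, $\sum_i\P(S_{a_i}\setminus S_{a_i+\tau})\leq3$. Hence, for large $A$,
\[
\P\big(\cE(A,\rho,z_0)\big)\leq C\varepsilon L+A^Ce^{-L^2/2}\leq\rho^{d+2}A^{-\gamma}.
\]
Proposition \ref{doubling}, with $\rho(A)=\pi(A)=A^{-\gamma}$, completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{domain} and \ref{line}}

The idea is to tilt the noise so that it pushes the solution upwards in a small ball. In a surrounding annulus the equation is unchanged. The universal bound therefore holds there however strong the push is, and it prevents the outside from compensating.

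We normalize $\mu$ so that $\int(\Gamma*\phi_1)\phi_2=\int\hat\phi_1\overline{\hat\phi_2}\,\d\mu$, where the hat denotes the spatial Fourier transform. Let $g\in C_c^\infty((0,\infty)\times\R^d)$. By \eqref{rich},
\[
\|g\|^2:=\sigma^{-2}\iint\frac{|\hat g(t,y)|^2}{m(y)}\,\d y\,\d t<\infty.
\]
Let $X_g$ be the Wiener integral against $F$ of the element with Fourier transform $\hat g/(\sigma m)$. It is centered Gaussian with variance $\|g\|^2$. Define
\[
\d\P_g:=\exp\big(X_g-\tfrac12\|g\|^2\big)\,\d\P.
\]
By Girsanov's theorem, $\dot F-\sigma^{-1}g$ satisfies Assumption \ref{B} under $\P_g$. If $\tilde Z_0$ is the corresponding stochastic convolution, then every solution satisfies
\begin{equation}\label{tilted}
\cH(u-\tilde Z_0)=b(u)+g.
\end{equation}

\begin{lemma}\label{push}
Assume the hypotheses of Theorem \ref{domain}, and let $t_*\in(0,1]$, $\ell\in(0,\frac13]$ and $\varepsilon\in(0,1)$. There is $g\in C_c^\infty((0,t_*/4)\times B_\ell(0))$ with the following property. For every solution on any open set $D$, there is $a\in[t_*/4,t_*/2]$ such that
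\[
\P_{g(\cdot-a,\,\cdot-x_0)}(T>t_*)\leq4\varepsilon\quad\text{whenever }B_{3\ell}(x_0)\subset D.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $t_*,\ell,\varepsilon$, but not on the solution or on $x_0$. Fix an integer $n\geq1/\varepsilon$ and divide $(t_*/4,t_*/2]$ into $n$ equal intervals. One of them, say $(a,a']$, satisfies $\P(a<T\leq a')\leq\varepsilon$.

For the moment let $g$ be any element of $C_c^\infty((0,t_*/4)\times B_\ell(0))$, and write $\tilde\P$ for the measure in the statement. There is $M\geq1$, independent of $g$, for which the following three estimates hold.

First, on $\{T>a'\}$ the function $\delta$ is bounded below on $\{a\}\times\overline{B_{2\ell}(x_0)}$. Theorem \ref{sub} or Theorem \ref{super} gives
\[
\P\Big(T>a,\ \sup_{B_{2\ell}(x_0)}|u(a,\cdot)|>M\Big)\leq2\varepsilon.
\]
This event belongs to $\cF_a$, so it has the same probability under $\tilde\P$.

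Second, by \eqref{tilted}, under $\tilde\P$ the field $u$ is a solution of \eqref{main}, driven by the shifted noise, on the annulus $\{\ell<|x-x_0|<3\ell\}$. The same theorems give
\[
\tilde\P\Big(T>t_*,\ \sup_{[t_*/4,\,3t_*/4]\times\partial B_{2\ell}(x_0)}|u|>M\Big)\leq\varepsilon.
\]

Third, by \eqref{tail}, $|\tilde Z_0|\leq M$ on $[0,1]\times B_1(x_0)$ outside an event of $\tilde\P$-probability at most $\varepsilon$.

It remains to choose $g$ so that $T>t_*$ is impossible outside these three exceptional events. Let
\[
K:=1+\sup_{s\geq-4M}\max(-b(s),0),\qquad \tau:=\min\Big(\frac{t_*}4,\frac M{2K}\Big).
\]
Take a nonzero $\zeta\in C_c^\infty((0,\tau)\times B_\ell(0))$ with $0\leq\zeta\leq1$, and an integer $j\geq2p/(p-1)$. Put $\phi:=\zeta^j$ and $g:=K_1\phi$, where $K_1>0$ is chosen below. Note that $|\partial_t\phi+\Delta\phi|\leq C\zeta^{j-2}\leq C\phi^{1/p}$.

Suppose that $T>t_*$ and that no exceptional event occurs. Translate $(a,x_0)$ to the origin, and let $v:=u-\tilde Z_0$. Then $v\geq-2M$ on the parabolic boundary of $[0,\tau]\times B_{2\ell}(0)$. As long as $v\geq-3M$ in this ball, we have $u\geq-4M$, so $\cH v\geq-K$. The maximum principle then gives $v\geq-2M-K\tau\geq-\frac52M$. By continuity, $v\geq-3M$ on the whole cylinder, and therefore $b(u)\geq c|v|^p-C$ there. Testing \eqref{tilted} with $\phi$ yields
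\[
K_1\iint\phi^2=-\iint v\,(\partial_t\phi+\Delta\phi)-\iint b(u)\phi\leq\iint\big(C|v|\phi^{1/p}-c|v|^p\phi+C\phi\big)\leq C.
\]
The last constant does not depend on $K_1$. A large $K_1$ gives the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Choose a ball $B_{3\ell}(x_0)\subset D$ with $\ell\leq\frac13$, and apply Lemma \ref{push} with $\varepsilon=\frac18$. The norm $\|g\|$ is invariant under translations, so the Cauchy--Schwarz inequality gives
\[
\tfrac12\leq\P_{g(\cdot-a,\,\cdot-x_0)}(T\leq t_*)\leq e^{\|g\|^2/2}\,\P(T\leq t_*)^{1/2}.
\]
This proves the second assertion. In particular $\P(T\leq1)\geq c>0$ for every solution on $D$.

If $\P(T>n)>0$, then under $\P(\,\cdot\,|\,T>n)$ the field $u(n+\cdot,\cdot)$ is a solution with lifetime $T-n$, for the time-shifted noise and filtration. Hence $\P(T>n+1)\leq(1-c)\P(T>n)$, which proves the first assertion.
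\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
We use a second moment argument to show that a mixture of tilts at many distant places is close to $\P$. Suppose that $D$ contains infinitely many disjoint balls of radius $3\ell\leq1$. Fix $t_*\in(0,1]$ and $\varepsilon\in(0,1)$, and take $g$ and $a$ from Lemma \ref{push}. Write $X(x):=X_{g(\cdot-a,\,\cdot-x)}$. By the Riemann--Lebesgue lemma,
\[
\E[X(x)X(x')]=\sigma^{-2}\iint e^{i\langle y,\,x-x'\rangle}\frac{|\hat g(t,y)|^2}{m(y)}\,\d y\,\d t\longrightarrow0\quad\text{as }|x-x'|\to\infty.
\]
The centers of the balls form an unbounded set. For every $n$ we can therefore choose centers $x_1,\dots,x_n$ with $\E[X(x_i)X(x_j)]\leq1/n$ for $i\neq j$. The density
\[
R_n:=\frac1n\sum_{i=1}^n\exp\big(X(x_i)-\tfrac12\|g\|^2\big)
\]
satisfies $\E[(R_n-1)^2]\leq n^{-1}e^{\|g\|^2}+e^{1/n}-1$, which tends to zero. By Lemma \ref{push},
\[
\P(T>t_*)\leq\E\big[R_n\1_{\{T>t_*\}}\big]+\E|R_n-1|\leq4\varepsilon+\E|R_n-1|.
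\]
Let $n\to\infty$ and then $\varepsilon\to0$. Since $t_*$ is arbitrary, $T=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Global solutions exist if $b$ is affine \cite{Dalang} or has odd degree and negative leading coefficient \cite{Iwata}. If $b$ has odd degree at least three and positive leading coefficient, Theorem \ref{line} applies.

In the remaining case $b$ has even degree at least two. After replacing $u$ by $-u$ if necessary, $b(s)\geq cs^2-C$. Let $t_*>0$, and let $\phi=\zeta^4$ for a nonzero $\zeta\in C_c^\infty((0,t_*)\times(0,1))$. On $\{T>t_*\}$, each integer translate $\phi_n$ of $\phi$ in space satisfies
\[
\sigma F(\phi_n)=-\iint u\,(\partial_t\phi_n+\Delta\phi_n)-\iint b(u)\phi_n\leq C,
\]
with $C$ independent of $n$. The variables $F(\phi_n)$ are independent, identically distributed and nondegenerate Gaussian. Hence $\P(T>t_*)=0$.
\end{proof}

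\section{Extensions left open}

Our results do not cover $d\geq4$ with $p_S\leq p\leq3$. In this range Step 1 of Lemma \ref{unstable} gives no smallness, and \eqref{gamma} has no solution with $q<p$. We also do not know the best power of the logarithm in Theorem \ref{sub}, or the best exponent in Theorem \ref{super}.

We have not treated sign-changing drifts that satisfy the Osgood condition but grow more slowly than every superlinear power, such as $s(\log(2+|s|))^r$ with $r>1$. For $r<3/2$ the deterministic equation is globally null controllable \cite{FCZ}, and we do not expect the Osgood condition alone to imply Theorem \ref{domain}.

Finally, adaptedness is used through the independence of $\xi$ and $\cG$ and in the change of measure. We make no claim about solutions that anticipate the noise.

\end{document}
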